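\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\MM}{\mathcal M}
\newcommand{\blowup}{\overline{\bC P^2}}
\newcommand{\Spc}{\mathrm{Spin}^c}
\newcommand{\fs}{\mathfrak{s}}

\title{A short proof of irreducibility for minimal symplectic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kotschick and Hamilton--Kotschick that minimal
symplectic four-manifolds are irreducible up to homology spheres whose fundamental groups have
no non-trivial finite quotients. One argument covers all values of $b_2^+$. It uses neither
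Liu's inequalities nor the classification of rational and ruled manifolds.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note is about smooth connected sum decompositions of symplectic four-manifolds. We
reprove the irreducibility theorem of Hamilton and Kotschick~\cite{HK} by showing that the
component of the canonical class in a negative definite summand is always represented by a
pseudoholomorphic curve. Unless stated otherwise, four-manifolds are smooth, closed, connected
and oriented. We identify line bundles with their Chern classes, and these with their
Poincar\'e duals.

\subsection{Irreducibility}

Call a symplectic four-manifold minimal if none of its embedded symplectic spheres has square
$-1$. A conjecture of Gompf~\cite{Go} predicts that such a manifold is irreducible: it can
only be written as a connected sum by splitting off a homotopy sphere. The following result is
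due to Kotschick~\cite{irred,Bourbaki} when $b_2^+>1$, and to Hamilton and
Kotschick~\cite{HK} when $b_2^+=1$.

\begin{thm}\label{main}
Every smooth connected sum decomposition of a minimal symplectic four-manifold has a summand
$N$ such that $H_*(N;\bZ)\cong H_*(S^4;\bZ)$ and $\pi_1(N)$ has no non-trivial finite
quotient.
\end{thm}

Subgroups of residually finite groups are residually finite, so one obtains, as in~\cite{HK}:

\begin{cor}
Gompf's conjecture holds whenever the fundamental group is residually finite.
\end{cor}

We shall deduce Theorem~\ref{main} from a statement that does not assume minimality. Given an
almost complex structure $J$, a \emph{simple curve} is the image of a somewhere injective
$J$-holomorphic map from a closed connected Riemann surface. A class is \emph{$J$-effective}
if it equals $\sum m_iC_i$ for distinct simple curves $C_i$ and integers $m_i>0$.

\begin{thm}\label{eff}
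Let $(X,\omega)$ be a symplectic four-manifold with a smooth decomposition $X=M\# N$, where
$b_2^+(N)=0$ and $b_2(N)>0$. Write the canonical class as $K=K_M+K_N$ with
$K_M\in H^2(M;\bZ)$ and $K_N\in H^2(N;\bZ)$. Then $K_N^2<0$, and $K_N$ is $J$-effective for
every $\omega$-compatible $J$.
\end{thm}

\subsection{Comparison with earlier proofs}

The overall plan is that of~\cite{irred,Bourbaki,HK}: modify the canonical $\Spc$ structure
over $N$, stretch the neck to see that the Seiberg--Witten invariant survives, and apply
Taubes's theorem. Taubes's theorem and the gluing theory for connected sums remain the analytic
inputs here.

The difficulty specific to $b_2^+=1$ is to stay in the right chamber. In~\cite{HK} the neck is
stretched for the unperturbed equations. To locate these in the chamber structure the authors
use Liu's inequalities $K^2\geq 0$ and $K\cdot\omega\geq 0$ from~\cite{Liu}, and then follow
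the self-dual harmonic form to the limit on $M$. Liu's inequalities do not cover rational and
ruled manifolds, which are treated separately, using their classification and a lower bound
for the Euler characteristic.

We use instead a large closed perturbation supported in $M$. By the Cauchy--Schwarz inequality
it lies in the Taubes chamber for every metric on $X$. This replaces all the steps just
listed, and no invariant or chamber of $M$ is ever considered. There are two further savings.
We conjugate the $\Spc$ structure over all of $N$, so there is no need for a diagonal basis
supplied by Donaldson's theorem. And we use only the existence of Taubes's curve, not the
results on its embeddedness and multiplicities.

These devices have precedents. Okonek and Teleman~\cite{OT} describe the chambers in terms of
perturbations by closed forms. Ozsv\'ath and Szab\'o~\cite{OS} compare two $\Spc$ structures
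in a common chamber orthogonal to a surface of negative square. For $N=\blowup$ conjugation
over $N$ is induced by the reflection in a $(-1)$-sphere, a diffeomorphism used in this
context by Taubes~\cite{T2} and Li~\cite{Li}. Finally, Baraglia~\cite{Ba} and Tomlin~\cite{To}
have derived general connected sum formulae with chambers from the stable cohomotopy gluing
theory initiated by Bauer~\cite{Bauer}. These would also give the congruence~\eqref{flip}
below, but we do not use them.

\section{Chambers and gluing}\label{s:prelim}

We first state the results that we quote, and then prove the one fact about chambers that we
need.

Let $(X,\omega)$ be a symplectic four-manifold. For a $\Spc$ structure $\fs$, a metric $g$ and
a real self-dual two-form $\nu$, we write the Seiberg--Witten equations as
$$
D_A\phi=0\ ,\qquad F^+_{\hat A}=\sigma(\phi,\phi)-2\pi i\,\nu\ ,
$$
where $\hat A$ is the induced connection on the determinant line bundle. We only consider
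$\Spc$ structures with $c_1(\fs)^2=K^2$, that is, those of expected dimension zero. If all
solutions are irreducible and regular, there are finitely many gauge equivalence classes of
them, and we denote their number modulo $2$ by $SW(\fs)$.

For $b_2^+(X)>1$ this is independent of $(g,\nu)$. For $b_2^+(X)=1$, let $\omega_g$ be the
self-dual harmonic form with $[\omega_g]^2=1$ and $[\omega_g]\cdot[\omega]>0$. The
\emph{Taubes chamber} of $\fs$ consists of the pairs $(g,\nu)$ with
\begin{equation}\label{chamber}
\int_X\nu\wedge\omega_g>c_1(\fs)\cdot[\omega_g]\ .
\end{equation}
The count is constant on this chamber, and $SW(\fs)$ always means its value there. The chamber
contains Taubes's parameters, for which $g$ is almost K\"ahler and $\nu=\nu_0+r\omega$ with
$\nu_0$ fixed and $r\gg 0$.

Let $\fs_0$ be the canonical $\Spc$ structure, so that $c_1(\fs_0)=-K$. The two parts of the
next theorem are from~\cite{T1} and~\cite[Theorem~1.3]{T2} respectively.

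\begin{thm}[Taubes]\label{Taubes}
We have $SW(\fs_0)=1$. If $E\neq 0$ and $SW(\fs_0\otimes E)\neq 0$, then $E$ is $J$-effective
for every $\omega$-compatible $J$.
\end{thm}

We also use the vanishing theorem~\cite{W,Bauer}: if both summands of a connected sum have
$b_2^+>0$, then its Seiberg--Witten invariants are zero.

Now suppose that $X=M\# N$. Remove an open ball from each summand to obtain $M_0$ and $N_0$,
and fix metrics on these which near the boundary are products with the round $S^3$. Let $g_T$
be the resulting metric on
$$
X=M_0\cup([-T,T]\times S^3)\cup N_0\ ,
$$
and let $\hat M=M_0\cup([0,\infty)\times S^3)$. We need the standard description of the moduli
space for a long neck and one fixed perturbation. It is the gluing input that~\cite{HK} takes
from~\cite{KMT}, and a complete proof was given by Fr{\o}yshov~\cite{F}.

\begin{thm}[Gluing]\label{glue}
Assume that $b_2^+(M)\geq 1$ and $b_1(N)=b_2^+(N)=0$, and that $\fs=\fs_M\#\fs_N$ has
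expected dimension zero. Then the integer $k=-\frac18(c_1(\fs_N)^2+b_2(N))$ is non-negative.
Choose a generic self-dual form $\nu_N$ supported in $N_0$, and then a generic self-dual form
$\nu_M$ supported in $M_0$.
\begin{enumerate}
\item The moduli space $\MM$ of finite energy solutions on $\hat M$ for $(\fs_M,\nu_M)$ is a
closed manifold of dimension $2k$ without reducibles. Let $\bL\to\MM$ be the line bundle
associated with the based moduli space.
\item For all large integers $T$ the moduli space on $X$ for $(\fs,g_T,\nu_M+\nu_N)$ is regular
and without reducibles, and is in bijection with the zero set of a transverse section of
$\bL^{\oplus k}$.
\end{enumerate}
\end{thm}

Here generic means belonging to a residual set in the $C^\infty$ topology.

\begin{rem}
Theorem~\ref{glue} is what is established in Sections~2--4 of the preprint version
of~\cite{F}, with $Z_0=N_0$, $Z_1=M_0$ and $Y=S^3$. The inequality $k\geq 0$ is in Section~2,
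the generic choices are made at the start of Section~3, and the section of $\bL^{\oplus k}$ is
constructed at the end of Section~4. Fr{\o}yshov assumes $b_2^+>1$ because he phrases the
outcome as an equality of invariants. The construction itself keeps the perturbation fixed,
and involves $b_2^+(M)$ only in choosing $\nu_M$ so that there are no reducibles on $\hat M$.
The forms to be avoided lie in an affine subspace of codimension $b_2^+(M)$, so
$b_2^+(M)\geq 1$ suffices.
\end{rem}

Theorem~\ref{glue} does not say in which chamber the solutions on $X$ are being counted. That
is settled by the following lemma, in which $t$ is chosen before the metric.

\begin{lem}\label{cone}
Suppose that $b_2^+(X)=1$, and let $\beta$ be a closed two-form whose class $h$ satisfies
$h^2>0$ and $h\cdot[\omega]>0$. Fix $\fs$. For all sufficiently large $t$, every pair
$(g,\nu)$ with $\|\nu-t\beta^+\|_{L^2(g)}\leq 1$ lies in the Taubes chamber of $\fs$.
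\end{lem}

\begin{proof}
Take $t$ so large that $x=th-c_1(\fs)$ satisfies $x^2>1$ and $x\cdot[\omega]>0$. For any $g$
the classes $x$ and $[\omega_g]$ then lie in the same component of the positive cone. The
reversed Cauchy--Schwarz inequality for a Lorentzian form gives
$x\cdot[\omega_g]\geq\sqrt{x^2}>1$. Since $\omega_g$ is self-dual, we have
$\int_X\beta^+\wedge\omega_g=h\cdot[\omega_g]$ and $\|\omega_g\|_{L^2}=1$. Therefore
$$
\int_X\nu\wedge\omega_g-c_1(\fs)\cdot[\omega_g]
=x\cdot[\omega_g]+\int_X(\nu-t\beta^+)\wedge\omega_g>1-1=0\ ,
$$
which is~\eqref{chamber}.
\end{proof}

\section{Negative definite summands of symplectic four-manifolds}\label{s:proofs}

We begin with the covering argument of Kotschick, Morgan and
Taubes~\cite[Proposition~1]{KMT}.

\begin{lem}\label{cover}
If $X=M\# N$ is symplectic and $b_2^+(M)>0$, then $b_2^+(N)=0$ and $\pi_1(N)$ has no
non-trivial finite quotient. In particular $H_1(N;\bZ)=0$.
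\end{lem}

\begin{proof}
Let $\tilde N\to N$ be a connected covering of finite degree $d\geq 1$, and put
$P=\tilde N\#(d-1)M$. Then $M\# P$ covers $X$ and is therefore symplectic. By
Theorem~\ref{Taubes} and the vanishing theorem, $b_2^+(P)=0$. Hence $d=1$ and $b_2^+(N)=0$.
The last claim holds because every non-zero finitely generated Abelian group has a non-trivial
finite quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eff}]
We have $b_2^+(M)=b_2^+(X)\geq 1$, so $b_1(N)=0$ by Lemma~\ref{cover}. Write
$\fs_0=\fs_M\#\fs_N$, and conjugate over $N$ to obtain
$$
\fs_1=\fs_M\#\overline{\fs}_N=\fs_0\otimes K_N\ .
$$
The Chern classes $c_1(\fs_0)=-K_M-K_N$ and $c_1(\fs_1)=-K_M+K_N$ both have square $K^2$. Thus
Theorem~\ref{glue} applies to $\fs_0$ and $\fs_1$, with the same $\fs_M$ and the same $k$. The
inequality $k\geq 0$ says that $K_N^2\leq -b_2(N)<0$.

Let $h$ be the component of $[\omega]$ in $H^2(M;\bR)$. As $N$ is negative definite,
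$$
h\cdot[\omega]=h^2\geq[\omega]^2>0\ .
$$
Represent $h$ by a closed form $\beta$ supported in the interior of $M_0$, which is possible
because closed two-forms on a ball are exact. If $b_2^+(X)=1$, fix $t$ so large that
Lemma~\ref{cone} holds for both $\fs_0$ and $\fs_1$. Otherwise there are no chambers, and any
$t$ will do. Choose $\nu_N$ and $\nu_M$ as in Theorem~\ref{glue}, generic for both $\Spc$
structures, with
$$
\|\nu_N\|_{L^2(N_0)}\leq\tfrac12\ ,\qquad\|\nu_M-t\beta^+\|_{L^2(M_0)}\leq\tfrac12\ .
$$
The metrics on $M_0$ and $N_0$ do not depend on $T$, so neither do $\beta^+$ and these norms.
By Lemma~\ref{cone}, when $b_2^+(X)=1$ the pair $(g_T,\nu_M+\nu_N)$ lies in the Taubes
chambers of both $\fs_0$ and $\fs_1$, for every $T$.

For a large integer $T$ this pair therefore computes both $SW(\fs_0)$ and $SW(\fs_1)$. By
Theorem~\ref{glue} the two moduli spaces are zero sets of transverse sections of one and the
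same bundle $\bL^{\oplus k}\to\MM$. Their cardinalities have the same parity, so
\begin{equation}\label{flip}
SW(\fs_0\otimes K_N)=SW(\fs_0)=1\in\bZ/2\ .
\end{equation}
Now Theorem~\ref{Taubes} shows that $K_N$ is $J$-effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X=M\# N$ be minimal symplectic, with the summands named so that $b_2^+(M)>0$. By
Lemma~\ref{cover} we have $b_2^+(N)=0$ and $H_1(N;\bZ)=0$, and $\pi_1(N)$ has no non-trivial
finite quotient. By Poincar\'e duality and universal coefficients, $N$ is an integral homology
sphere as soon as $b_2(N)=0$.

Suppose that $b_2(N)>0$, and choose a generic compatible $J$. Every simple curve $C$ whose
domain has genus $\gamma$ then satisfies
$$
K\cdot C\leq\gamma-1\qquad\text{and}\qquad C^2+K\cdot C\geq 2\gamma-2\ .
$$
The first inequality says that the index of $C$ is non-negative. The second is the adjunction
inequality, which is an equality only if $C$ is embedded. Both are standard, see
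McDuff~\cite[Lecture~2]{McD}, where the computation below also appears.

By Theorem~\ref{eff} we can write $K_N=\sum m_iC_i$, and $K_N^2<0$. Distinct simple curves
intersect non-negatively, so some $C=C_i$ has negative square. For this curve
$$
-1\geq C^2\geq 2\gamma-2-K\cdot C\geq\gamma-1\geq -1\ .
$$
Equality holds throughout, so $C$ is an embedded $J$-holomorphic sphere of square $-1$. Such a
sphere is symplectic, which contradicts minimality.
\end{proof}

The case $k>0$ of Theorem~\ref{glue} does occur in the proof of Theorem~\ref{eff}, and the
curve may have multiple components.

\begin{ex}
Let $X$ be $\bC P^2$ blown up at two points, with its usual basis $H,E_1,E_2$. Reflecting the
exceptional class $H-E_1-E_2$ in $E_1$ shows that $e=H+E_1-E_2$ is represented by a smooth
$(-1)$-sphere. This sphere splits off a summand $N=\blowup$ with $K\cdot e=-3$. Here $k=1$,
and $K_N=3e=3(H-E_2)+3E_1$ consists of three fibers of a ruling and an exceptional curve of
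multiplicity three.
\end{ex}

\begin{rem}
Theorem~\ref{eff} also recovers Theorem~1 of~\cite{HK}: a holomorphically minimal K\"ahler
surface $X$ containing a symplectic $(-1)$-sphere is a Hirzebruch surface of odd index $n>1$.
Indeed, the sphere splits off $N=\blowup$, and $K_N$ is effective for the integrable complex
structure. Since $K\cdot K_N=K_N^2<0$, the canonical class is not nef. By the classification
of surfaces~\cite[Chapter~VI]{BPV}, $X$ is $\bC P^2$ or a $\bC P^1$-bundle over a curve. One
finishes as in~\cite{HK}. Over a base of positive genus all spheres have square zero, there is
no class of square $-1$ on $\bC P^2$ or on a Hirzebruch surface of even index, and the surface
of index one is not minimal. For this statement the proof in~\cite{HK} has the advantage of
avoiding gauge theory and the classification.
\end{rem}

\end{document}
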